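\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\newtheorem{notation}[definition]{Notation}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\y}{\mathbf{y}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spn}{span}

\title{\bf Nonsymmetric $q$-Racah polynomials and Delsarte cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a $Q$-polynomial distance-regular graph of $q$-Racah type, with a Delsarte clique $C$ and a vertex $x\in C$. J.-H.~Lee attached to these data a finite family of nonsymmetric Laurent polynomials, and derived orthogonality relations for them from a module for a double affine Hecke algebra. We give a short derivation that uses no such algebra. Its ingredients are the inner products of the spectral components of $x$ and $C$, and one contiguous relation. The derivation shows that Lee's relations are true in their stated form exactly when $|q|=1$; a graph on ten vertices is a counterexample to the unrestricted statement. For every $q$ we prove the corrected relations, for the same polynomials and with the same nodes and norms.
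\end{abstract}

\section{Introduction}

Sahi \cite{Sahi} obtained the nonsymmetric Askey--Wilson polynomials from the double affine Hecke algebra (DAHA) of type $(C_1^\vee,C_1)$. Their biorthogonality was worked out by means of this algebra in \cite{NS} and \cite{Mac}. Koornwinder and Bouzeffour \cite{KB} later split each polynomial into two symmetric ones, with parameters $(a,b,c,d)$ and $(aq,bq,c,d)$. They deduced an orthogonality relation by comparing the norm formulas of these two families.

\medskip
Lee \cite{Lee} found a finite version inside a $Q$-polynomial distance-regular graph of $q$-Racah type and diameter $D$. The distances to a Delsarte clique $C$ and to a vertex $x\in C$ cut the graph into $2D$ cells $C_i^\pm$, and each cell has its Laurent polynomial $\eps_i^\pm$. His main result \cite[Theorem 9.4]{Lee} reads
\begin{equation}\label{Lee}
\sum_{r=-D}^{D-1}\eps_i^\sigma[\lambda_r]\,\overline{\eps_j^\tau[\lambda_r]}\,\|\y_r\|^2
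=\delta_{\sigma,\tau}\delta_{i,j}\,|C_i^\sigma|,
\end{equation}
where $\lambda_r$ and $\y_r$ are the eigenvalues and suitably scaled eigenvectors of an element $\mathbf Y$ of the DAHA. The argument rests on the DAHA module built in \cite{Lee13}, on two Leonard systems inside that module, and on an explicit diagonalization of $\mathbf Y$. The method was then carried over to the dual polar graphs \cite{LT} and the Grassmann graphs \cite{Lee18}.

\medskip
Here we reach the orthogonality relations directly. We must say at the outset that \emph{\eqref{Lee} is false in the generality claimed}. The argument in \cite[Lemma 9.2]{Lee} takes the $\y_r$ to be mutually orthogonal, and this is so only when $|q|=1$. We prove \eqref{Lee} for $|q|=1$, and we show that for $|q|\ne1$ no choice of weights can make it true. Under the full hypotheses of \cite{Lee} we prove two exact replacements. One restores the missing terms $\ip{\y_r}{\y_{-r}}$. The other keeps the single sum and replaces complex conjugation by a rescaling.

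\medskip
The proof sends Laurent polynomials to vectors by an explicit linear map. The image of $\eps_i^+$ is supported on the cells up to $C_i^+$ and is orthogonal to all the earlier ones. So it is a multiple of the characteristic vector of $C_i^+$, and the sum of its entries gives the multiple. The relations then say that distinct cells are disjoint. We use no Hecke algebra, no Terwilliger algebra and no second Leonard system. In contrast to \cite{KB}, we need no norm formula for the family $(aq,bq,c,d)$. Apart from standard facts on distance-regular graphs, we quote only Leonard's formulas and the symmetry of the Askey--Wilson polynomials in their parameters.

\medskip
Several of the ideas are not ours. Proposition \ref{cells} is a form of \cite[Proposition 7.4]{Lee}, with a different proof. The splitting into two symmetric components is from \cite{KB}. Pairing a measure with its Christoffel transform at two endpoints goes back to Szeg\H{o} \cite[\S11.5]{Sz}; see \cite{TVZ} for its link with the DAHA. Lemma \ref{flag} is the classical complete regularity of Delsarte cliques \cite[\S13.7]{God}, \cite[\S4]{Lee13}. Finally, as we recall them, the relations in \cite{LT,Lee18} already have terms that pair $\lambda_r$ with $\lambda_{-r}$. We claim no novelty for that shape, and the flaw in \eqref{Lee} may be known to those authors.

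\medskip
Sections 2 and 3 collect the background on polynomials and on graphs. Section 4 treats the clique and counts the cells. In Section 5 we define the $\eps_i^\pm$ and match them with the cells. Section 6 has the main theorem and the counterexample, and Section 7 concludes. An Appendix translates the notation of \cite{Lee} into ours.

\begin{notation}
Put $(t;q)_n=\prod_{k=0}^{n-1}(1-tq^k)$ and $(t_1,\dots,t_m;q)_n=\prod_l(t_l;q)_n$. The value of a Laurent polynomial $f$ at $y$ is written $f[y]$. Let $S$ be the ring of Laurent polynomials with $f[y]=f[y^{-1}]$. Let $S_n$ consist of its elements of degree at most $n$ in $y+y^{-1}$, so that $S_{-1}=0$.
\end{notation}

\section{Askey--Wilson polynomials}

Fix an integer $D\ge3$ and nonzero complex numbers $q,a,b,c,d$ with $ab=q^{-D}$. Write $e=abcd$ and suppose that
\begin{equation}\label{cond}
\begin{aligned}
q^{i+1},\ acq^i,\ adq^i,\ bcq^i,\ bdq^i&\ne1 &&(0\le i\le D-1),\\
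a^2q^{i+1},\ eq^i&\ne1 &&(0\le i\le 2D-2).
\end{aligned}
\end{equation}
In particular $ab\ne1$ and $a\ne b$. These conditions keep the denominators below from vanishing. For $0\le n\le D$ the Askey--Wilson polynomial and its monic form are
\[
p_n[y;a,b,c,d]=\sum_{k=0}^n\frac{(q^{-n},eq^{n-1},ay,ay^{-1};q)_k}{(ab,ac,ad,q;q)_k}\,q^k,
\qquad
P_n=\frac{(ab,ac,ad;q)_n}{a^n(eq^{n-1};q)_n}\,p_n .
\]
Thus $p_n=P_n/P_n[a]$. The polynomial $P_n$ is symmetric in $a,b,c,d$; see \cite{AW} or \cite[\S3]{KB}. Exchanging $a$ and $b$ therefore gives
\begin{equation}\label{beta}
\beta_n:=p_n[b]=\frac{a^n(bc,bd;q)_n}{b^n(ac,ad;q)_n}\ne0\qquad(0\le n\le D).
\end{equation}
We also put
\[
P_n^\perp=P_n[y;aq,bq,c,d]\quad(0\le n\le D-2),\qquad
\psi=y(1-ay^{-1})(1-by^{-1}).
\]

\begin{lemma}\label{contig}
For $1\le i\le D-1$ we have $\psi[y]\,\psi[y^{-1}]\,P^\perp_{i-1}\in\spn\{P_{i-1},P_i,P_{i+1}\}$.
\end{lemma}

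\begin{proof}
For $k\ge1$,
\[
(q^{-n-1},eq^n;q)_k-(q^{-n},eq^{n-1};q)_k
=-q^{-n-1}(1-eq^{2n})(1-q^k)\,(q^{-n},eq^n;q)_{k-1}.
\]
Subtracting the two series term by term, we obtain for $0\le n\le D-1$
\[
p_{n+1}-p_n=\frac{-q^{-n}(1-eq^{2n})}{(1-ab)(1-ac)(1-ad)}\,(1-ay)(1-ay^{-1})\,p_n[y;aq,b,c,d].
\]
Write $P'_n=P_n[y;aq,b,c,d]$. We have shown that $(1-ay)(1-ay^{-1})P_n'\in\spn\{P_n,P_{n+1}\}$. The same calculation with the parameters $(b,aq,c,d)$, together with the symmetry, gives $(1-by)(1-by^{-1})P^\perp_{i-1}\in\spn\{P'_{i-1},P'_i\}$. Multiply this by $(1-ay)(1-ay^{-1})$.
\end{proof}

\section{$Q$-polynomial distance-regular graphs}

Let $\Gamma$ be a distance-regular graph with vertex set $X$, distance $\partial$ and diameter $D\ge3$. Give $\mathbb C^X$ the inner product $\ip{u}{v}=u^t\bar v$. A hat denotes the characteristic vector of a vertex or of a set of vertices. Let $A_0,\dots,A_D$ be the distance matrices, let $k_i$ be the row sum of $A_i$, and put $A=A_1$. Let $\theta_0=k_1,\theta_1,\dots,\theta_D$ be the distinct eigenvalues of $A$. Let $E_j$ be the orthogonal projection onto the $\theta_j$-eigenspace, and put $\mu_j=\operatorname{rank}(E_j)/|X|$. By \cite[\S4.1]{BCN} there are polynomials $u_i$ of degree $i$, with $u_0=1$ and $u_1(t)=t/\theta_0$, such that
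\begin{equation}\label{drg}
A_i=k_iu_i(A),\qquad (E_j)_{zz'}=\mu_j\,u_{\partial(z,z')}(\theta_j).
\end{equation}

From now on $\Gamma$ is $Q$-polynomial for the ordering $E_0,\dots,E_D$ and has \emph{$q$-Racah type}. That is, its parameter array is the one in \cite[Example 5.3]{T05}, given by nonzero scalars $q,h,h^*,s,s^*,r_1,r_2$ with $r_1r_2=ss^*q^{D+1}$. Put
\[
a=(sq)^{1/2},\qquad b=q^{-D}/a,\qquad c=r_2q/a,\qquad d=r_1q/a .
\]
The nondegeneracy conditions on the array are then \eqref{cond}. Define
\[
\xi=\theta_0-h(1-ay)(1-ay^{-1})\in S_1 .
\]
We use the hypothesis of $q$-Racah type only through Leonard's formulas \cite{Leo}, \cite[\S III.5]{BI}, \cite[\S18]{T04}:
\begin{gather}
\theta_j=\xi[aq^j],\qquad u_i(\xi)=p_i\qquad(0\le i,j\le D),\label{leo}\\
k_i=\frac{(ab,ac,ad;q)_i\,(e;q)_{i-1}\,(1-eq^{2i-1})}{a^{2i}\,(q,bc,bd,cd;q)_i}\qquad(1\le i\le D-1).\label{ki}
\end{gather}
The $\mu_j$ are the ordinary $q$-Racah weights; we shall not need their product formula.

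Each $f\in S$ is a polynomial in $\xi$. We write $f(\theta_j)$ and $f(A)$, with round brackets, for the result of substituting $\theta_j$ or $A$ for $\xi$. Note that $\xi[a]=\theta_0$ and $\xi[b]=\theta_D$. Put
\[
\rho=\frac{\xi-\theta_D}{\theta_0-\theta_D},\qquad \rho_j=\rho(\theta_j),\qquad
\gamma=\frac{ab\,\psi}{(1-ab)(a-b)} .
\]
An element of $S_1$ is determined by its values at $a$ and $b$. Hence
\[
\rho=\frac{(1-by)(1-by^{-1})}{(1-ab)(1-b/a)},\qquad
1-\rho=\frac{(1-ay)(1-ay^{-1})}{(1-ab)(1-a/b)},
\]
and consequently
\begin{equation}\label{rhogamma}
\rho+\gamma=\frac{1-by^{-1}}{1-b/a},\qquad \rho(1-\rho)=-q^D\,\gamma[y]\,\gamma[y^{-1}].
\end{equation}

\section{The clique $C$ and the cells $C_i^\pm$}

We take $\theta_D$ to be the least eigenvalue. This convention comes from \cite[\S3]{Lee13}, on which \cite{Lee} is built. Let $C$ be a \emph{Delsarte clique}, that is, a clique with $|C|=1-\theta_0/\theta_D$. Fix $x\in C$. Let $\Gamma_i$ and $C_i$ be the sets of vertices at distance $i$ from $x$ and from $C$. The \emph{cells} are
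\[
C_i^-=C_i\cap\Gamma_i,\qquad C_i^+=C_i\cap\Gamma_{i+1}\qquad(0\le i\le D-1).
\]
Define the real vector
\[
\vv=|C|^{-1}\hat C-\rho(A)\hat x .
\]

\begin{lemma}\label{gram}
We have $E_D\hat C=0$, and for $0\le j\le D$
\[
\|E_j\hat x\|^2=\mu_j,\qquad \ip{E_j\vv}{E_j\hat x}=0,\qquad \|E_j\vv\|^2=\mu_j\rho_j(1-\rho_j).
\]
\end{lemma}

\begin{proof}
The first norm is given by \eqref{drg}. For every $z\in C$, \eqref{drg} also gives
\[
\ip{E_j\hat C}{\hat z}=\mu_j\bigl(1+(|C|-1)\theta_j/\theta_0\bigr)=\mu_j(1-\theta_j/\theta_D)=|C|\,\mu_j\rho_j .
\]
So $|C|^{-1}E_j\hat C$ has squared norm $\mu_j\rho_j$, and its inner product with $E_j\hat x$ is $\mu_j\rho_j$ as well. Now use $E_j\vv=|C|^{-1}E_j\hat C-\rho_jE_j\hat x$ and $\rho_D=0$.
\end{proof}

List the cells in the order $C_0^-,C_0^+,C_1^-,C_1^+,\dots$, and let $W_m$ be the span of the characteristic vectors of the first $m$ cells.

\begin{lemma}\label{flag}
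The cells cover $X$, and $\hat C_i\in S(A)\hat C$ for $0\le i\le D-1$. For $1\le i\le D$,
\[
W_{2i-1}=S_{i-1}(A)\hat x+S_{i-2}(A)\hat C,\qquad
W_{2i}=S_{i-1}(A)\hat x+S_{i-1}(A)\hat C .
\]
\end{lemma}

\begin{proof}
Let $z\in C_i$ be at distance $i$ from $N\ge1$ vertices of $C$. The other vertices of $C$ are at distance $i+1$ from $z$. Since $u_i(\theta_D)=\beta_i$, the $z$-entry of $E_D\hat C=0$ gives
\[
N\beta_i+(|C|-N)\beta_{i+1}=0,
\]
where the second term is absent if $i=D$. As $\beta_i\neq0$, this forces $i<D$ and $\beta_{i+1}\ne\beta_i$. So the cells cover $X$, and $N=N_i$ depends only on $i$. It follows that $A_i\hat C=N_i\hat C_i+(|C|-N_{i-1})\hat C_{i-1}$ for $1\le i\le D-1$. Thus $S_i(A)\hat C=\spn\{\hat C_0,\dots,\hat C_i\}$ for $0\le i\le D-1$. Likewise $S_i(A)\hat x=\spn\{\hat\Gamma_0,\dots,\hat\Gamma_i\}$. Finally $\hat\Gamma_0=\hat C_0^-$, $\hat C_i=\hat C_i^-+\hat C_i^+$ and $\hat\Gamma_{i+1}=\hat C_i^++\hat C_{i+1}^-$. Hence the first $m$ terms of $\hat\Gamma_0,\hat C_0,\hat\Gamma_1,\hat C_1,\dots$ span $W_m$.
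\end{proof}

For $0\le i\le D-1$ define the nonzero scalars
\[
n_i^-=\frac{(abq,ac,ad,e;q)_i}{a^{2i}(q,bc,bd,cd;q)_i},\qquad
n_i^+=-\frac{b(1-acq^i)(1-adq^i)}{a(1-bcq^i)(1-bdq^i)}\,n_i^- ,
\]
and for $1\le i\le D-1$ put
\[
\eta_i=\frac{ab(1-q^i)(1-cdq^{i-1})}{(1-abq^i)(1-eq^{i-1})} .
\]
Cancelling common factors, with $k_i$ taken from \eqref{ki}, we find
\begin{equation}\label{ratios}
\frac{n_{i-1}^+}{n_i^-}=-\eta_i,\qquad
\frac{k_i}{n_i^-}=\frac{(1-ab)(1-eq^{2i-1})}{(1-abq^i)(1-eq^{i-1})}=1-\eta_i .
\end{equation}

\begin{lemma}\label{count}
We have $|C_i^\pm|=n_i^\pm$ for $0\le i\le D-1$.
\end{lemma}

\begin{proof}
Lemmas \ref{gram} and \ref{flag} give $E_D\hat C_i=0$. The $x$-entry of this equation reads $|C_i^-|\beta_i+|C_i^+|\beta_{i+1}=0$. Also $|C_0^-|=1$ and $|C_{i-1}^+|+|C_i^-|=k_i$ for $1\le i\le D-1$. These equations determine the sizes one after another. By \eqref{beta} and \eqref{ratios}, the $n_i^\pm$ satisfy the same equations.
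\end{proof}

\section{The Laurent polynomials $\eps_i^\pm$}

The next two definitions describe the polynomials, nodes and vectors of \cite{Lee}; the Appendix has the comparison.

\begin{definition}\label{defeps}
Put $\eps_0^-=1$ and $\eps_{D-1}^+=k_Dp_D$. For $1\le i\le D-1$ put
\[
\eps_{i-1}^+=n_{i-1}^+\,\frac{P_i-\psi P^\perp_{i-1}}{P_i[a]},\qquad
\eps_i^-=n_i^-\,\frac{P_i-\eta_i\psi P^\perp_{i-1}}{P_i[a]} .
\]
\end{definition}

\begin{definition}\label{defy}
Put $\lambda_r=aq^r$ for $0\le r\le D-1$ and $\lambda_r=a^{-1}q^r$ for $-D\le r\le-1$. Write $\gamma_r=\gamma[\lambda_r]$, and define
\[
\y_0=E_0\hat x,\qquad \y_{-D}=E_D\hat x,\qquad
\y_r=\frac{E_{|r|}\vv-\gamma_{-r}E_{|r|}\hat x}{\gamma_r-\gamma_{-r}}\quad(0<|r|<D).
\]
For a Laurent polynomial $f$ let $\Phi f=\sum_{r=-D}^{D-1}f[\lambda_r]\,\y_r$.
\end{definition}

Here $\lambda_0=a$, $\lambda_{-D}=b$ and $\xi[\lambda_r]=\theta_{|r|}$. For $0<|r|<D$ we have $\lambda_{-r}=\lambda_r^{-1}$, so $\gamma_r-\gamma_{-r}=ab(\lambda_r-\lambda_r^{-1})/(a-b)$, which is nonzero by \eqref{cond}.

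For $0<j<D$ the definition says that $\y_j+\y_{-j}=E_j\hat x$ and $\gamma_j\y_j+\gamma_{-j}\y_{-j}=E_j\vv$. Moreover $\gamma_0=\gamma_{-D}=0$, and $E_0\vv=E_D\vv=0$ by Lemma \ref{gram}. Summing over $j$ gives
\begin{equation}\label{Phi}
\Phi(f_1+f_2\gamma)=f_1(A)\hat x+f_2(A)\vv\qquad(f_1,f_2\in S).
\end{equation}

\begin{proposition}\label{cells}
We have $\Phi\eps_i^\pm=\hat C_i^\pm$ for $0\le i\le D-1$.
\end{proposition}

\begin{proof}
By \eqref{drg}, \eqref{leo} and \eqref{Phi}, $\Phi(k_ip_i)=\hat\Gamma_i$. This settles $\eps_0^-$ and $\eps_{D-1}^+$. Let $1\le i\le D-1$. By \eqref{ratios}, $\eps_{i-1}^++\eps_i^-=k_ip_i$, so it is enough to treat $\eps_{i-1}^+$. Put $F=P_i-\psi P^\perp_{i-1}$.

\emph{The vector $\Phi F$ lies in $W_{2i}$.} The terms $y^i$ in $F$ cancel, so $F\in\spn\{y^{-i},\dots,y^{i-1}\}=S_{i-1}+S_{i-1}y^{-1}$. By \eqref{rhogamma} this space is $S_{i-1}+S_{i-1}(\rho+\gamma)$. By \eqref{Phi}, $\Phi(f\cdot(\rho+\gamma))=|C|^{-1}f(A)\hat C$ for $f\in S$. Now apply Lemma \ref{flag}.

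\emph{The vector $\Phi F$ is orthogonal to $W_{2i-1}$.} By Lemma \ref{flag}, $W_{2i-1}=S_{i-1}(A)\hat x+S_{i-2}(A)\vv$. By \eqref{Phi}, $\Phi F$ is a linear combination of $P_i(A)\hat x$ and $P^\perp_{i-1}(A)\vv$. The spaces $S(A)\hat x$ and $S(A)\vv$ are orthogonal by Lemma \ref{gram}, so only two kinds of inner product remain. First, $P_i(A)\hat x$ is a multiple of $\hat\Gamma_i$, hence orthogonal to $S_{i-1}(A)\hat x$. Second, for $f\in S_{i-2}$, Lemma \ref{gram} gives
\[
\ip{P^\perp_{i-1}(A)\vv}{f(A)\vv}=\ip{\bigl(\rho(1-\rho)P^\perp_{i-1}\bigr)(A)\hat x}{f(A)\hat x}.
\]
By \eqref{rhogamma} and Lemma \ref{contig}, the first vector on the right is supported on $\Gamma_{i-1}\cup\Gamma_i\cup\Gamma_{i+1}$. The second is supported within distance $i-2$ of $x$. So the inner product is zero.

It follows that $\Phi\eps_{i-1}^+$ is a multiple of $\hat C_{i-1}^+$. Since $\ip{\y_r}{\hat X}=\delta_{r,0}$ and $\psi[a]=0$, the sum of its entries is $\eps_{i-1}^+[a]=n_{i-1}^+$. By Lemma \ref{count} the multiple is $1$.
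\end{proof}

\section{Orthogonality relations}

Clearly $\ip{\y_r}{\y_t}=0$ if $|r|\ne|t|$. Also $\|\y_0\|^2=\mu_0$ and $\|\y_{-D}\|^2=\mu_D$. For $0<|r|<D$, Lemma \ref{gram} and \eqref{rhogamma} give
\begin{equation}\label{yy}
\|\y_r\|^2=\mu_{|r|}\frac{\gamma_{-r}\,(\overline{\gamma_{-r}}-q^D\gamma_r)}{|\gamma_r-\gamma_{-r}|^2},\qquad
\ip{\y_r}{\y_{-r}}=\mu_{|r|}\frac{\gamma_{-r}\,(q^D\gamma_r-\overline{\gamma_r})}{|\gamma_r-\gamma_{-r}|^2}.
\end{equation}
Define $w_r=\ip{\y_r}{\hat x}$. Then $w_0=\mu_0$, $w_{-D}=\mu_D$, and for $0<|r|<D$
\begin{equation}\label{w}
w_r=\mu_{|r|}\frac{\gamma_{-r}}{\gamma_{-r}-\gamma_r}
=\mu_{|r|}\frac{(1-a\lambda_r)(1-b\lambda_r)}{(1-ab)(1-\lambda_r^2)} .
\end{equation}

\begin{lemma}\label{unit}
Let $0<|r|<D$. Then $\ip{\y_r}{\y_{-r}}=0$ if and only if $|q|=1$.
\end{lemma}

\begin{proof}
Since $\rho_{|r|}\ne0,1$, we have $\gamma_r\gamma_{-r}\ne0$ by \eqref{rhogamma}. So by \eqref{yy} the inner product vanishes exactly when $\overline{\gamma_r}=q^D\gamma_r$. Taking absolute values, we see that this requires $|q|=1$.

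Conversely let $|q|=1$. By \eqref{leo}, $\theta_j=\alpha+hq^{-j}+ha^2q^j$ for a constant $\alpha$. The numbers $\theta_0,\theta_1,\theta_2$ are real and $1,q,q^{-1}$ are distinct, so a Vandermonde argument gives $ha^2=\bar h$. Thus $a$, $b$ and $\lambda_r$ have absolute value $1$, and conjugation inverts them. This inversion fixes $ab/((1-ab)(a-b))$ and divides $\psi[\lambda_r]$ by $ab=q^{-D}$. Hence $\overline{\gamma_r}=q^D\gamma_r$.
\end{proof}

Let $\eps_i^{\pm\star}$ be the Laurent polynomial obtained by writing $q^D\psi$ in place of $\psi$ in Definition \ref{defeps}. We can now state the main theorem.

\begin{theorem}\label{main}
Let $0\le i,j\le D-1$ and $\sigma,\tau\in\{+,-\}$, and recall that $|C_i^\sigma|=n_i^\sigma$.
\begin{enumerate}
\item[\rm(i)] For every $q$,
\[
\sum_{r=-D}^{D-1}\eps_i^\sigma[\lambda_r]\,\overline{\eps_j^\tau[\lambda_r]}\,\|\y_r\|^2
+\sum_{0<|r|<D}\eps_i^\sigma[\lambda_r]\,\overline{\eps_j^\tau[\lambda_{-r}]}\,\ip{\y_r}{\y_{-r}}
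=\delta_{\sigma,\tau}\delta_{i,j}\,n_i^\sigma ,
\]
with the weights given by \eqref{yy}.
\item[\rm(ii)] If $|q|=1$, then \eqref{Lee} holds, and $\|\y_r\|^2=w_r$.
\item[\rm(iii)] If $|q|\ne1$, then \eqref{Lee} fails for some $i,j,\sigma,\tau$. This remains so if the weights $\|\y_r\|^2$ are replaced by any other scalars.
\item[\rm(iv)] For every $q$,
\[
\sum_{r=-D}^{D-1}\eps_i^\sigma[\lambda_r]\,\eps_j^{\tau\star}[\lambda_r]\,w_r=\delta_{\sigma,\tau}\delta_{i,j}\,n_i^\sigma .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The left side is $\ip{\Phi\eps_i^\sigma}{\Phi\eps_j^\tau}$, which equals $\ip{\hat C_i^\sigma}{\hat C_j^\tau}$ by Proposition \ref{cells}.

(ii) By Lemma \ref{unit} the $\y_r$ are mutually orthogonal, so the second sum in (i) vanishes. They add up to $\Phi1=\hat x$, so $\|\y_r\|^2=\ip{\y_r}{\hat x}=w_r$.

(iii) Let $M$ be the $2D\times2D$ matrix $(\eps_i^\sigma[\lambda_r])$, and let $G=(\ip{\y_r}{\y_t})$. Part (i) says that $MG\overline M^{\,t}=\operatorname{diag}(n_i^\sigma)$. So $M$ is invertible, and $G$ is the only matrix that satisfies this equation. By Lemma \ref{unit}, $G$ is not diagonal.

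(iv) Write $\eps_i^\sigma=f_1+f_2\gamma$ and $\eps_j^\tau=g_1+g_2\gamma$ with $f_1,f_2,g_1,g_2\in S$. Then $\eps_j^{\tau\star}=g_1+q^Dg_2\gamma$. For $0<l<D$, \eqref{w} and \eqref{rhogamma} give
\[
w_l+w_{-l}=\mu_l,\qquad w_l\gamma_l+w_{-l}\gamma_{-l}=0,\qquad
q^D(w_l\gamma_l^2+w_{-l}\gamma_{-l}^2)=\mu_l\rho_l(1-\rho_l).
\]
At the remaining nodes $a,b$ both $\gamma$ and $\rho(1-\rho)$ vanish. Hence the sum in (iv) equals
\[
\sum_{l=0}^D\mu_l\,\bigl(f_1g_1+\rho(1-\rho)f_2g_2\bigr)(\theta_l).
\]
The vectors $E_l\hat x$ and $E_l\vv$ are real. So by \eqref{Phi} and Lemma \ref{gram} this sum is $(\Phi\eps_i^\sigma)^t\,\Phi\eps_j^\tau=(\hat C_i^\sigma)^t\hat C_j^\tau$.
\end{proof}

\begin{remark}
Inverting $a$, $b$ and $y$ turns $\psi$ into $q^D\psi$. Part (iv) is thus a finite analogue of the biorthogonality between a family and the family with inverted parameters \cite{NS,Mac}.
\end{remark}

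\begin{example}\label{crown}
Let $\Gamma$ be $K_{5,5}$ with a perfect matching removed. It is distance-regular with $D=3$ and intersection array $\{4,3,1;1,3,4\}$. Its eigenvalues $4,1,-1,-4$ have multiplicities $1,4,4,1$, and every edge is a Delsarte clique. For this ordering $\Gamma$ is $Q$-polynomial of $q$-Racah type, with
\[
q=\tfrac{3+\sqrt5}{2},\qquad s=s^*=-q^{-4},\qquad r_1=-r_2=\sqrt{-1}\,q^{-2},\qquad h=h^*=\tfrac{q^2}{q-1}.
\]
So all the hypotheses of \cite{Lee} are met. Here $a^2=-q^{-3}$ and $b=-a$. For $j=1,2$ we get
\[
\gamma_j=\frac{q^j-q^{-j}}{2(q^3-1)},\qquad \gamma_{-j}=-\gamma_{3-j}.
\]
These numbers are real, and $\gamma_2=3\gamma_1$. Since $\mu_1=\mu_2=2/5$, \eqref{yy} gives $\ip{\y_r}{\y_{-r}}=-\frac3{40}(q^3-1)$ for $r=\pm1,\pm2$. For $i=j=0$ and $\sigma=\tau=-$, relation \eqref{Lee} asserts that $\sum_r\|\y_r\|^2=1$. In fact
\[
\sum_{r=-3}^{2}\|\y_r\|^2=1+\tfrac3{10}(q^3-1)=\frac{17+6\sqrt5}{5}.
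\]
\end{example}

\section{Conclusion}

The orthogonality of the nonsymmetric $q$-Racah polynomials comes down to Proposition \ref{cells}, which needs only the inner products of Lemma \ref{gram}, the contiguous relation of Lemma \ref{contig}, and a count. It gives \cite[Theorem 9.4]{Lee} in every case where that statement is true, namely for $|q|=1$. For all other $q$ the statement has to be replaced by part (i) or part (iv) of Theorem \ref{main}.

\section{Appendix}

We check that Definitions \ref{defeps} and \ref{defy} describe the objects in \cite[Theorem 9.4]{Lee}. The proofs above do not depend on this comparison. The scalars $a,b,c,d,\lambda_r$ are the same in both papers. Lee's $\epsilon_i$ is our $\eta_i$, and his $k_j^*\nu^{-1}$ is our $\mu_j$. The values in \cite[Lemma 5.8]{Lee} are our $n_i^\pm$.

\subsection{The polynomials}
In \cite[Definition 7.2]{Lee} the polynomials $\eps_0^-$ and $\eps_{D-1}^+$ are ours. For $1\le i\le D-1$ that definition has $\eps_i^-=k_ip_i-\eps_{i-1}^+$ and
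\[
\eps_{i-1}^+=\frac{\eta_i}{\eta_i-1}\,k_ip_i+\frac{k^\perp_{i-1}\,p^\perp_{i-1}\,g}{\xi_i(1-\eta_i)},
\]
where
\[
g=\kappa\psi,\qquad \kappa=\frac{b(1-e)(1-eq)}{(1-bc)(1-bd)},\qquad
\xi_i=q^{1-i}(1-abq^i)(1-eq^{i-1}),
\]
and $k_n^\perp$, $p_n^\perp$ arise from $k_n$, $p_n$ through $(a,b)\mapsto(aq,bq)$. From \eqref{ki},
\[
\frac{k_i}{P_i[a]}=\frac{(e;q)_{2i}}{a^i(q,bc,bd,cd;q)_i},\qquad
k^\perp_{i-1}p^\perp_{i-1}=\frac{(eq^2;q)_{2i-2}}{(aq)^{i-1}(q,bcq,bdq,cd;q)_{i-1}}\,P^\perp_{i-1}.
\]
Therefore $k^\perp_{i-1}p^\perp_{i-1}g/\xi_i=\eta_ik_i\,\psi P^\perp_{i-1}/P_i[a]$. By \eqref{ratios} the two definitions agree.

\subsection{The vectors}
In \cite[\S8]{Lee} the vectors $\y_0$ and $\y_{-D}$ are ours, and for $0<j<D$
\[
\y_{\pm j}=\pm\frac{\omega_{\pm j}E_j\hat x+E_jv_0^\perp}{m\,q^{-j}(a^2q^{2j}-1)},\qquad
v_0^\perp=\xi_1(\hat C_0^++\eta_1\hat C_1^-).
\]
In our parameters, $m=\kappa(1-ab)/a$ and
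\[
\omega_r=m\Bigl(a\lambda_r+\frac{\theta_{|r|}}{h(ab-1)}+\frac{a((a+b)cd-c-d)}{1-e}\Bigr).
\]
The case $i=1$ of \eqref{leo} gives $\theta_0=h(1-ab)(1-ac)(1-ad)/(1-e)$. Substituting this and $\theta_{|r|}=\xi[\lambda_r]$, we get $\omega_r=-g[\lambda_{-r}]$. The denominator of $\y_{\pm j}$ equals $g[\lambda_j]-g[\lambda_{-j}]$. Finally $\xi_1(\eps_0^++\eta_1\eps_1^-)=g$, so $v_0^\perp=\Phi g$ by Proposition \ref{cells}. Thus $g$ and $v_0^\perp$ are the same scalar multiple of $\gamma$ and $\vv$, and Lee's $\y_r$ is our $\y_r$.

The closed form for $\|\y_r\|^2$ in \cite[Proposition 8.13]{Lee} has squares where squared absolute values are needed. We have always meant the true squared norm. By the uniqueness of $G$ in the proof of Theorem \ref{main}(iii), no other weights can satisfy \eqref{Lee}.

\end{document}
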